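\documentclass{amsart}
\usepackage{amssymb,amsmath,amsfonts}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\HH}{\mathbb H}
\newcommand{\K}{\mathbb K}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Mat}{Mat}
\DeclareMathOperator{\Alt}{Alt}
\DeclareMathOperator{\Herm}{Herm}
\DeclareMathOperator{\SkHerm}{SkHerm}
\DeclareMathOperator{\Pf}{Pf}
\DeclareMathOperator{\Nrd}{Nrd}
\DeclareMathOperator{\Mdet}{Mdet}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title{Volume polynomials of elliptic manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
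We determine the nonzero volume polynomials of closed manifolds that are elliptic in the sense of Gromov. This decides ellipticity for all simply connected formal manifolds with cohomology generated in degree two, and leads to the classification of simply connected elliptic six-manifolds. Obstructions to quasiregular ellipticity and to geometric formality follow.
\end{abstract}

\maketitle

\section{Introduction}

Following Gromov \cite{Gr}, a closed connected oriented Riemannian manifold $M$ of dimension $k$ is called \emph{elliptic} if there is a Lipschitz map $f:\R^k\to M$ with
\[
\limsup_{R\to\infty}R^{-k}\int_{B(0,R)}f^*\mathrm{vol}_M>0 .
\]
This property depends on neither the metric nor the orientation. Gromov asked which manifolds have it, in particular among the simply connected ones. He also raised the parallel question for \emph{quasiregularly elliptic} manifolds, the targets of nonconstant quasiregular maps from $\R^k$.

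Both questions lead to the exterior algebra. After the bounds on Betti numbers by Bonk and Heinonen \cite{BH} and by Prywes \cite{Pr}, Heikkil\"a and Pankka \cite{HP} showed that the real cohomology algebra of a quasiregularly elliptic manifold embeds in $\Lambda^*\R^k$. Berdnikov, Guth and Manin \cite{BGM} proved the same for elliptic manifolds, together with a converse for simply connected formal manifolds. For simply connected four-manifolds the embedding exists exactly when $b_2^+,b_2^-\leq 3$, which gives the classification in that dimension \cite{BM,BGM,HP,PZ}. In higher dimensions the problem is to find the algebras that embed. The answers we know of concern particular families, such as connected sums of projective spaces or of products of spheres \cite{BM}, some biquotients \cite{KT,Te}, and flag manifolds \cite{Flag}.

For $\dim M=2n$, the \emph{volume polynomial} of $M$ is
\[
P_M:H^2(M;\R)\to\R,\qquad P_M(x)=\int_Mx^n .
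\]
It is nonzero if, for instance, $M$ is symplectic. We call $P_M$ \emph{admissible} if there is an isomorphism $H^2(M;\R)\cong L_1\oplus\dots\oplus L_t$ under which
\[
P_M(x_1,\dots,x_t)=c\,\nu_1(x_1)^{m_1}\cdots\nu_t(x_t)^{m_t},\qquad c\in\R\setminus\{0\},
\]
where each $(L_i,\nu_i,\varepsilon_i)$ is taken from Table \ref{tabnorm} and $m_i$ is a positive multiple of $\varepsilon_i$. Our first result holds in every even dimension.

\begin{thm}\label{main1}
Let $M$ be a closed connected oriented $2n$-manifold with $P_M\neq0$.
\begin{enumerate}
\item If $M$ is elliptic, then $P_M$ is admissible.
\item Suppose that $M$ is simply connected and formal, and that $H^*(M;\R)$ is generated in degree two. If $P_M$ is admissible, then $M$ is elliptic.
\end{enumerate}
\end{thm}

\begin{table}[h]
\caption{Factors of admissible polynomials ($r\geq1$, $d=a+b\geq3$)}\label{tabnorm}
\renewcommand{\arraystretch}{1.2}
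\begin{tabular}{|c||c|c|}
\hline
$L$ & $\nu$ & $\varepsilon$\\ \hline\hline
$\Sym_r(\R)$, $\Mat_r(\R)$, $\Herm_r(\C)$ & $\det$ & $1$\\ \hline
$\Alt_{2r}(\R)$ & $\Pf$ & $1$\\ \hline
$\Sym_r(\C)$, $\Mat_r(\C)$ & $|\det|^2$ & $1$\\ \hline
$\Alt_{2r}(\C)$ & $|\Pf|^2$ & $1$\\ \hline
$\SkHerm_r(\HH)$ & $\Nrd$ & $1$\\ \hline
$\Mat_r(\HH)$ & $\Nrd$ & $2$\\ \hline
$\Herm_r(\HH)$ & $\Mdet$ & $2$\\ \hline
$\R^d$ & $q_{a,b}$ & $\varepsilon(a,b)$\\ \hline
$\C^d$ & $|z_1^2+\dots+z_d^2|^2$ & $\varepsilon(\lceil d/2\rceil,\lfloor d/2\rfloor)$\\ \hline
\end{tabular}
\end{table}

\noindent In the table, $\Mat$, $\Sym$, $\Alt$, $\Herm$ and $\SkHerm$ denote the real vector spaces of all square, symmetric, alternating, Hermitian and skew-Hermitian matrices. The reduced norm $\Nrd$ of a quaternionic matrix is the determinant of the associated complex matrix of size $2r$. The Moore determinant $\Mdet$ is its polynomial square root on $\Herm_r(\HH)$. Finally, $q_{a,b}$ is the quadratic form of signature $(a,b)$, and $\varepsilon(a,b)=\kappa\cdot2^{\lfloor(d-5)/2\rfloor}$, where, with all congruences modulo $8$,
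\begin{equation}\label{kappa}
\kappa=\begin{cases}
1,&\text{if $d\equiv5,6,7$ and $a-b\equiv0,\pm1$},\\
4,&\text{if $d\equiv2$ and $a-b\equiv\pm2$, or if $d\equiv0,4$ and $a-b\equiv4$},\\
2,&\text{otherwise}.
\end{cases}
\end{equation}
Up to scalars and linear substitutions, each dimension therefore has only finitely many admissible polynomials. Moreover $\varepsilon(a,b)=1$ exactly when $a,b\leq3$, so the case $n=2$ is the four-dimensional criterion above.

In dimension six we need no assumption on the cohomology. The real cohomology algebra of a simply connected closed six-manifold is determined by the cubic form $P_M$ on $H^2(M;\R)$ and the even number $b_3(M)$.

\begin{thm}\label{main2}
A closed simply connected six-manifold is elliptic if and only if its cubic form and Betti numbers occur in Table \ref{tabsix}. Exactly $75$ real cohomology algebras arise in this way.
\end{thm}

\begin{table}[h]
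\caption{Simply connected elliptic six-manifolds}\label{tabsix}
\renewcommand{\arraystretch}{1.2}
\begin{tabular}{|c||c|c|}
\hline
$P_M$ up to linear substitution & $b_2$ & $b_3$\\ \hline\hline
$0$ & $0\leq b_2\leq5$ & $\leq(5-b_2)(4-b_2)$\\ \hline
$x^3$ & $1$ & $\leq14$\\ \hline
$x\,q_{a,b}(y)$, \ $0\leq b\leq a\leq3$, \ $a\geq1$ & $a+b+1$ & $\leq14-2b_2$\\ \hline
$\det$ on $\Sym_3(\R)$ & $6$ & $\leq4$\\ \hline
$\det$ on $\Mat_3(\R)$ or on $\Herm_3(\C)$ & $9$ & $\leq2$\\ \hline
$\Pf$ on $\Alt_6(\R)$ & $15$ & $0$\\ \hline
\end{tabular}
\end{table}

\noindent For example, the values $b_2=8$ and $10\leq b_2\leq14$ never occur, and a smooth cubic threefold is elliptic.

\begin{remark}
The analytic input to both theorems is the criterion of \cite{BGM}. Our contribution is the solution of the algebraic problem that it leaves. Kotschick and Terzi\'c \cite{KT,Te} excluded particular rings by studying the ranks of two-forms that satisfy given relations. The preprint \cite{Flag} classifies the generalized flag manifolds whose cohomology embeds in an exterior algebra, using derivations of the cohomology algebra.

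We use no presentation of the ring. Poincar\'e duality bounds the span of the powers $x^{n-1}$, and so forces the inverses of the nondegenerate two-forms to span a space of dimension only $b_2$. That such a condition produces a Jordan algebra goes back, for symmetric matrices, to Jensen \cite{Jen}; see also \cite{BES}. Poincar\'e duality algebras attached to Jordan algebras were studied by Looijenga and Lunts \cite{LL}, and the commutator in Lemma \ref{triple} is the one underlying their Lie algebra of a torus. The relation between Clifford modules and spaces of two-forms whose Pfaffian is a power of a quadric is due to Soldatenkov and Verbitsky \cite{SV}.
\end{remark}

Recall that a closed oriented manifold is \emph{geometrically formal} if it has a metric for which products of harmonic forms are harmonic \cite{Ko}. The necessary conditions above extend as follows.

\begin{thm}\label{main3}
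Let $M$ be a closed connected oriented $2n$-manifold which is quasiregularly elliptic or geometrically formal. Then $P_M$ is zero or admissible. If $n=3$ and $b_1(M)=0$, then the cubic form and Betti numbers of $M$ occur in Table \ref{tabsix}.
\end{thm}

\noindent We do not prove a converse to Theorem \ref{main3}. The next corollary applies to all iterated complex projective bundles, and to all simply connected biquotients of a compact Lie group by a torus of the same rank.

\begin{cor}\label{corci}
Let $M$ be a closed simply connected manifold whose real cohomology is a complete intersection generated in degree two. Then $M$ is elliptic if and only if $H^*(M;\C)$ is isomorphic to the complex cohomology algebra of a product of complex projective spaces.
\end{cor}

Section 2 recalls the criterion for ellipticity and constructs the Jordan algebra. Theorem \ref{main1} is proved in section 3, and Theorem \ref{main2} in section 4. Section 5 contains the applications.

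\section{Reduction to Jordan algebras}

\subsection{Euclidean algebras}
A \emph{Poincar\'e duality algebra of dimension $k$} is a finite-dimensional graded commutative real algebra $A=A^0\oplus\dots\oplus A^k$ with $A^0=\R$, for which all products $A^j\times A^{k-j}\to A^k\cong\R$ are perfect pairings.

\begin{defn}
Such an algebra is \emph{Euclidean} if it is isomorphic to a graded subalgebra of $\Lambda^*V^*$, where $V$ is a real vector space of dimension $k$.
\end{defn}

The following result is due to Berdnikov, Guth and Manin \cite{BGM}.

\begin{prop}\label{criterion}
Let $M$ be a closed connected oriented manifold. If $M$ is elliptic, then $H^*(M;\R)$ is Euclidean. The converse holds if $M$ is simply connected and formal.
\end{prop}

For $k=2n$, the polynomial $P_A(x)=x^n$ on $A^2$ is defined up to a nonzero scalar. If $A\subset\Lambda^*V^*$, it is the restriction of the Pfaffian to $A^2$.

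If $A$ is generated by $A^2$, then $P_A$ determines $A$. Indeed, polarizing $P_A$ gives the map $\Sym^n(A^2)\to A^{2n}$. By duality, an element of $\Sym^j(A^2)$ vanishes in $A$ exactly when this map kills all its products with $\Sym^{n-j}(A^2)$.

\subsection{The Jordan algebra of a Euclidean algebra}
We regard two-forms on $V$ as skew maps $V\to V^*$. A subspace of $\End(V)$ that is closed under squaring is a Jordan algebra for the product $a\circ b=\frac12(ab+ba)$. A finite-dimensional Jordan algebra is \emph{semisimple} if it has no nonzero ideal consisting of nilpotent elements.

\begin{prop}\label{jordan}
Let $A\subset\Lambda^*V^*$ be a Poincar\'e duality algebra of dimension $2n=\dim V$. Put $L=A^2$, and suppose that $\omega\in L$ is nondegenerate. Then
\[
J=\{\omega^{-1}x\mid x\in L\}\subset\End(V)
\]
is a semisimple Jordan algebra. It contains the identity, and its elements are self-adjoint with respect to $\omega$.
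\end{prop}

\begin{proof}
The last sentence follows from the definition of $J$.

Fix a volume form. The wedge product identifies $\Lambda^{2n-2}V^*$ with the dual of $\Lambda^2V^*$, and the pairing $\tr(yz)$ identifies this dual with the space of skew maps $y:V^*\to V$. Let $L'$ be the space of skew maps corresponding to $A^{2n-2}$. By Poincar\'e duality,
\begin{equation}\label{perfect}
L'\times L\to\R,\qquad (y,z)\mapsto\tr(yz)
\end{equation}
is a perfect pairing. In particular $\dim L'=\dim L$.

Let $x\in L$ be nondegenerate. Differentiating the identity $\Pf^2=\det$ gives
\[
n\,x^{n-1}\wedge z=\tfrac12\tr(x^{-1}z)\,x^n\qquad\text{for all }z\in\Lambda^2V^*.
\]
Thus $x^{n-1}\in A^{2n-2}$ corresponds to a nonzero multiple of $x^{-1}$, and so $x^{-1}\in L'$. Taking $x=\omega(1-ta)$ with $a\in J$ and $t$ small, we obtain
\[
1+ta+t^2a^2+\cdots=(1-ta)^{-1}\in L'\omega .
\]
Every coefficient of this series lies in $L'\omega$. The linear coefficient gives $J\subset L'\omega$, hence $J=L'\omega$ by dimension. The quadratic coefficient now gives $a^2\in J$.

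Since $L=\omega J$ and $L'=J\omega^{-1}$, the perfectness of \eqref{perfect} says that $\tr(ab)$ is nondegenerate on $J$. If $a$ lies in an ideal of nilpotent elements, then $\tr(ab)=\tr(a\circ b)=0$ for all $b\in J$. Hence $a=0$.
\end{proof}

\section{Volume polynomials of Euclidean algebras}

Proposition \ref{exponents} below computes the exponents in Table \ref{tabnorm}, and Proposition \ref{models} realizes them.

\subsection{Simple Jordan algebras}\label{facts}
We recall the structure theory that we need from \cite[Chapters V and VI]{Jac}.

A semisimple real Jordan algebra is a direct sum of simple unital ideals. Let $J$ be a simple real Jordan algebra that embeds in some $\End(V)$. Then $J$ is of one of the following two kinds. Each comes with an associative algebra $B\supset J$ and an involution $\tau$ of $B$ that fixes $J$ pointwise.
\begin{enumerate}
\item[a)] $J=\{a\in B\mid\tau(a)=a\}$, and $J$ has degree one or at least three over its centre. Here either $B$ is a matrix algebra over $\R$, $\C$ or $\HH$, and $\tau$ is the adjoint for a nondegenerate symmetric, alternating, Hermitian or skew-Hermitian form; or $B=B'\times(B')^{\mathrm{op}}$ for such a matrix algebra $B'$, and $\tau$ exchanges the factors.
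\item[b)] $J=\K1\oplus U$ with $u^2=Q(u)1$ for $u\in U$. Here $\K$ is $\R$ or $\C$, and $Q$ is a nondegenerate quadratic form on a $\K$-space $U$ of dimension $d-1\geq2$. The algebra $B$ is the Clifford algebra of $Q$, and $\tau$ reverses products.
\end{enumerate}
In both cases $J$ generates $B$, and every unital Jordan homomorphism $J\to\End(V)$ extends to a representation of $B$.

The generic norm $\nu$ of $J$ over $\R$ is irreducible over $\R$. Every $a\in J\otimes\C$ satisfies a polynomial equation with constant term $\pm\nu(a)$. Up to a linear isomorphism and a scalar, $(J,\nu)$ appears in the first seven rows of Table \ref{tabnorm} in case a). The isomorphism is multiplication by the Gram matrix of the form, or projection to $B'$. In case b) it appears in the last two rows: $\nu(t1+u)$ is $t^2-Q(u)$ for $\K=\R$, and $|t^2-Q(u)|^2$ for $\K=\C$.

\subsection{Symplectic modules}
A \emph{symplectic module} for $(B,\tau)$ is a nonzero finite-dimensional $B$-module $V$ with a real symplectic form $\omega$ such that
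\[
\omega(bv,w)=\omega(v,\tau(b)w)\qquad\text{for all }b\in B,\ v,w\in V.
\]
We call the adjoint involution on $\Mat_s(\R)$ or $\Mat_s(\C)$ \emph{orthogonal} if it comes from a symmetric bilinear form, and \emph{symplectic} if it comes from an alternating one.

\begin{lemma}\label{modules}
For the pairs $(B,\tau)$ below, the real dimensions of the symplectic modules are exactly the positive multiples of $\mu$, where
\begin{enumerate}
\item[i)] $\mu=2s$ for $B=\Mat_s(\R)$ with $\tau$ orthogonal, and $\mu=s$ with $\tau$ symplectic;
\item[ii)] $\mu=4s$ for $B=\Mat_s(\C)$ with $\tau$ orthogonal, and $\mu=2s$ for any other $\tau$;
\item[iii)] $\mu=2s$ for $B=\Mat_{s/2}(\HH)$;
\item[iv)] $\mu$ is twice the real dimension of the simple $B'$-module for $B=B'\times(B')^{\mathrm{op}}$ with the exchange involution.
\end{enumerate}
\end{lemma}

\begin{proof}
Direct sums of symplectic modules are symplectic. It therefore suffices to find one of dimension $\mu$, and to show that $\mu$ divides the dimension of every one.

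In case iv), the two central idempotents split a symplectic module into two isotropic subspaces. These have equal dimension, which proves the divisibility. If $S$ is the simple $B'$-module, then $S\oplus S^*$ is a symplectic module.

Next let $B=\Mat_s(\K)$, with $\tau$ the adjoint for a symmetric $\K$-bilinear form $\beta$. Every module has the form $\K^s\otimes_\K\K^j$. As $\tau$ fixes $\K$, a compatible real bilinear form is the real part of a unique $\K$-bilinear form. By Schur's lemma the latter is $\beta\otimes\beta'$ for some form $\beta'$ on $\K^j$. It is symplectic exactly when $\beta'$ is, and such a $\beta'$ exists exactly when $j$ is even.

In the remaining cases $\mu$ is the dimension of the simple module, so we only need a compatible symplectic form on that module. Let $h$ be the form defining $\tau$. If $h$ is alternating or skew-Hermitian, take $\operatorname{Re}h(v,w)$. If $h$ is Hermitian over $\C$ or $\HH$, take $\operatorname{Re}(h(v,w)\,i)$.
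\end{proof}

\begin{prop}\label{exponents}
Let $J$, $B$, $\tau$ and $\nu$ be as in section \ref{facts}. For a symplectic module $(V,\omega)$ there are $c\neq0$ and $m\geq1$ with
\[
\Pf(\omega a)=c\,\nu(a)^m\quad(a\in J),\qquad \dim V=2m\deg\nu .
\]
The exponents $m$ that occur are exactly the positive multiples of the corresponding number $\varepsilon$ in Table \ref{tabnorm}. Here $J=\R,\C$ are read as $\Sym_1(\R),\Sym_1(\C)$.
\end{prop}

\begin{proof}
If $a\in J\otimes\C$ and $\nu(a)\neq0$, then $a$ acts invertibly on $V\otimes\C$. So every complex irreducible factor of $\Pf(\omega a)$ divides $\nu$. Since $\Pf(\omega a)$ is a nonzero real polynomial and $\nu$ is irreducible over $\R$, it is a scalar multiple of a power of $\nu$. Comparing degrees gives the formula for $\dim V$.

In case a) the least exponent is $\mu/(2\deg\nu)$, and Lemma \ref{modules} gives the following values.
\[
\renewcommand{\arraystretch}{1.2}
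\begin{array}{c|c|c}
J&\mu&\deg\nu\\ \hline
\Sym_r(\R),\ \Mat_r(\R),\ \Herm_r(\C),\ \Alt_{2r}(\R)&2r&r\\
\Sym_r(\C),\ \Mat_r(\C),\ \Alt_{2r}(\C),\ \SkHerm_r(\HH)&4r&2r\\
\Mat_r(\HH)&8r&2r\\
\Herm_r(\HH)&4r&r
\end{array}
\]
These agree with Table \ref{tabnorm}.

In case b) put $s=2^{\lfloor(d-1)/2\rfloor}$. The complex Clifford algebra on $d-1$ generators is $\Mat_s(\C)$ for odd $d$, and $\Mat_s(\C)^2$ for even $d$. In the even case the automorphism induced by $u\mapsto-u$ exchanges the two factors and commutes with $\tau$. The involution $\tau$ multiplies a product of $j$ distinct orthogonal generators by $(-1)^{j(j-1)/2}$. Hence it acts nontrivially on the centre exactly when $4\mid d$, and its trace is
\[
\sum_j\binom{d-1}{j}(-1)^{j(j-1)/2}=2^{d/2}\sin(d\pi/4).
\]
An orthogonal involution has positive trace, and a symplectic one has negative trace. So on each factor $\tau$ is orthogonal for $d\equiv1,2,3$ and symplectic for $d\equiv5,6,7$ modulo $8$.

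Let $\K=\R$, and let $\nu$ have signature $(a,b)$. Then $B$ is the even Clifford algebra of $\nu$, whose structure depends on $a-b$ modulo $8$; see \cite[Chapter I, \S4]{LM}. We apply Lemma \ref{modules} to $B$, or to its two isomorphic factors when $\tau$ preserves both. This gives the following values of $\mu$.
\[
\renewcommand{\arraystretch}{1.2}
\begin{array}{c|c||c|c|c}
a-b&B&d\equiv1,2,3&d\equiv5,6,7&d\equiv0,4\\ \hline
\pm1&\Mat_s(\R)&2s&s&\\
0&\Mat_s(\R)^2&2s&s&2s\\
\pm2&\Mat_s(\C)&4s&2s&2s\\
\pm3&\Mat_{s/2}(\HH)&2s&2s&\\
4&\Mat_{s/2}(\HH)^2&2s&2s&4s
\end{array}
\]
The empty entries are excluded by parity. Thus $\mu=\kappa s$ with $\kappa$ as in \eqref{kappa}, and the least exponent is $\kappa s/4=\varepsilon(a,b)$.

For $\K=\C$, the same lemma gives $\mu=2s$ if $d\equiv5,6,7$, and $\mu=4s$ otherwise. As $\deg\nu=4$, the least exponent is $s/4$ or $s/2$ respectively. This is $\varepsilon(\lceil d/2\rceil,\lfloor d/2\rfloor)$.
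\end{proof}

\subsection{Triple systems of two-forms}
Let $V$ be a Euclidean vector space of dimension $2n$, and let $e_1,\dots,e_{2n}$ be an orthonormal basis of $V^*$. We identify a skew matrix $x$ with the two-form $\frac12\sum x_{ij}e_i\wedge e_j$. A space $L$ of skew matrices will be called a \emph{triple system} if it contains an invertible matrix and $xyx\in L$ for all $x,y\in L$. By polarization, $xyz+zyx\in L$ for all $x,y,z\in L$.

\begin{lemma}\label{triple}
The subalgebra $E\subset\Lambda^*V^*$ generated by a triple system $L$ is a Poincar\'e duality algebra of dimension $2n$.
\end{lemma}

\begin{proof}
Let $\iota_i$ denote contraction with the $i$-th basis vector. The metric adjoint of wedging with $y$ is $\iota_y=\frac12\sum y_{ij}\iota_j\iota_i$. The Leibniz rule gives
\[
\iota_y(x\wedge u)=\langle x,y\rangle u+D_{x,y}u+x\wedge\iota_yu,\qquad
D_{x,y}=\sum_{i,k}(yx)_{ik}\,e_k\wedge\iota_i .
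\]
The operator $D_{x,y}$ is a derivation of degree zero, and it sends a two-form $z$ to $xyz+zyx$. For $x,y\in L$ it therefore preserves $E$. Induction on the degree now shows that $\iota_yE\subset E$ for all $y\in L$.

If $\deg u+\deg v=2n+1$, then $\iota_i(u\wedge v)=0$. Applying this twice, we obtain
\begin{equation}\label{selfadjoint}
(\iota_yu)\wedge v=u\wedge\iota_yv\qquad\text{whenever }\deg u+\deg v=2n+2.
\end{equation}
Let $K\subset E$ be the radical of the pairing given by the top degree part of the wedge product. It is a graded subspace, and \eqref{selfadjoint} shows that it is stable under $\iota_y$ for $y\in L$.

Suppose that $K\neq0$, and take a nonzero homogeneous $u\in K$ of least degree. This degree is positive, because $E^{2n}\neq0$. By minimality $\iota_yu=0$ for all $y\in L$, so $u$ is orthogonal to $L\wedge E$ in the Euclidean metric. But $u$ belongs to $L\wedge E$, a contradiction.
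\end{proof}

\begin{prop}\label{models}
For each entry $(L,\nu,\varepsilon)$ of Table \ref{tabnorm}, there is a linear isomorphism from $L$ onto a triple system under which the Pfaffian becomes a nonzero multiple of $\nu^\varepsilon$.
\end{prop}

\begin{proof}
The spaces $\Sym_r(\R)$, $\Mat_r(\R)$, $\Sym_r(\C)$, $\Mat_r(\C)$ and $\Mat_r(\HH)$ are closed under $(x,y)\mapsto xy^*x$. For each of them, the real operators
\[
\begin{pmatrix}0&x\\-x^*&0\end{pmatrix}
\]
therefore form a triple system. Up to sign, the Pfaffian is the real determinant of $x$, which is $\nu(x)^\varepsilon$.

For $\Alt_{2r}(\R)$ and $\SkHerm_r(\HH)$ we use the operators $v\mapsto xv$. For $\Herm_r(\C)$ and $\Herm_r(\HH)$ we use $v\mapsto xvi$, and for $\Alt_{2r}(\C)$ we use $v\mapsto x\bar v$. These operators are skew for the standard Euclidean metric, and each family is closed under the triple product. In each case the real determinant is $\nu(x)^{2\varepsilon}$.

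For the last two rows, choose $J$ of kind b) with norm $\pm\nu$. By Proposition \ref{exponents} it has a symplectic module $(V,\omega)$ with exponent $\varepsilon$. The action of $J$ is faithful, since $J$ is simple. It remains to choose a suitable metric.

Take an orthogonal basis $\gamma_1,\dots,\gamma_{d-1}$ of $U$ with $\gamma_j^2=\pm1$. Let $\Gamma$ be the finite group generated by these elements, together with $\sqrt{-1}$ if $\K=\C$. Each generator is self-adjoint for $\omega$ and has square $\pm1$, so $\Gamma$ preserves $\omega$ up to sign. Choose a $\Gamma$-invariant metric $g_0$, write $\omega(v,w)=g_0(v,Sw)$, and put
\[
|S|=(-S^2)^{1/2},\qquad g(v,w)=g_0(v,|S|w),\qquad I=|S|^{-1}S .
\]
Then $\omega(v,w)=g(v,Iw)$ and $I^2=-1$. Every element of $\Gamma$ commutes or anticommutes with $S$, and hence with $I$. Since $J$ is spanned over $\R$ by elements of $\Gamma$, we have $IJI=J$.

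With respect to $g$, the form $\omega(v,aw)$ has matrix $Ia$. For $a,b\in J$ we find
\[
(Ia)(Ib)(Ia)=I\cdot a(IbI)a\in IJ,
\]
because $ab'a=2a\circ(a\circ b')-a^2\circ b'$ lies in $J$ for all $b'\in J$. So $IJ$ is the required triple system.
\end{proof}

\subsection{Proof of Theorem \ref{main1}}\label{proof1}
We prove the following algebraic statement.

\begin{prop}\label{algebraic}
Let $A$ be a Poincar\'e duality algebra of dimension $2n$ with $P_A\neq0$. If $A$ is Euclidean, then $P_A$ is admissible. The converse holds if $A$ is generated by $A^2$.
\end{prop}

\begin{proof}
Let $A\subset\Lambda^*V^*$. Choose $\omega\in A^2$ with $\omega^n\neq0$, and decompose the algebra $J$ of Proposition \ref{jordan} into simple ideals $J_1,\dots,J_t$. Their units $p_1,\dots,p_t$ are self-adjoint idempotents with sum $1$. For $a\in J_j$ and $i\neq j$, the equation $p_ia+ap_i=0$ implies $p_ia=ap_i=0$. Hence
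\begin{equation}\label{decomp}
V=V_1\oplus\dots\oplus V_t,\qquad V_i=p_iV,
\end{equation}
is an $\omega$-orthogonal decomposition, and $J_i$ acts by zero on $V_j$ for $j\neq i$.

The action of $J_i$ on $V_i$ extends to its associative algebra $B_i$. Since $J_i$ generates $B_i$ and acts by self-adjoint operators, $V_i$ is a symplectic module. The Pfaffian is multiplicative under \eqref{decomp}, so Proposition \ref{exponents} shows that $P_A$ is admissible.

Conversely, let $P_A=c\prod\nu_i^{m_i}$ be admissible. Realize each $L_i$ as in Proposition \ref{models}, let it act diagonally on $m_i/\varepsilon_i$ copies of the underlying space, and take the orthogonal sum over $i$. The result is a triple system on a space of dimension $2n$, whose Pfaffian is a nonzero multiple of $P_A$. By Lemma \ref{triple} it generates a Euclidean algebra $E$ with this volume polynomial. If $A$ is generated in degree two, then $A\cong E$ by section 2.1.
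\end{proof}

Theorem \ref{main1} now follows from Propositions \ref{criterion} and \ref{algebraic}. \qed

\section{Proof of Theorem \ref{main2}}

Every closed simply connected six-manifold is formal \cite{NM}. By Proposition \ref{criterion}, it is enough to find the Euclidean algebras $A$ of dimension six with $A^1=0$. Write $b_j=\dim A^j$ and $\Lambda^j=\Lambda^jV^*$, where $\dim V=6$.

The wedge product is a symplectic form on the $20$-dimensional space $\Lambda^3$. For a subspace $L\subset\Lambda^2$, put
\[
W_L=\{w\in\Lambda^3\mid L\wedge w=0\}=(L\wedge\Lambda^1)^\perp,
\]
and let $\rho(L)$ be the rank of the symplectic form on $W_L$.

\begin{lemma}\label{odd}
An embedding of the even part of $A$ in $\Lambda^*$, with $L$ as the image of $A^2$, extends to an embedding of $A$ if and only if $b_3\leq\rho(L)$.
\end{lemma}

\begin{proof}
By duality $A^5=0$. So the only nonzero products of $A^3$ with elements of positive degree are given by the symplectic pairing $A^3\times A^3\to A^6$. An extension is therefore the same as a linear map $A^3\to W_L$ that preserves this pairing.
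\end{proof}

We now go through the possible spaces $L$. In the last two cases we use the decomposition \eqref{decomp}.

\medskip
(i) \emph{Case $P_A=0$.} The trilinear form on $A^2$ vanishes, so duality gives $L\wedge L=0$. Conversely, any $L$ with $L\wedge L=0$ yields an embedding of the even part: for $A^4$, take any subspace of $\Lambda^4$ paired perfectly with $L$.

A two-form with square zero is decomposable. Thus $L$ is a linear space of decomposable forms, and the corresponding planes in $\Lambda^1$ meet pairwise. Such planes either contain a common line or lie in a common three-dimensional space. Hence either $L=e\wedge U$, with $0\neq e\in\Lambda^1$ and $U\subset\Lambda^1/\R e$, or $L=\Lambda^2F$ with $F\subset\Lambda^1$ of dimension three.

In both situations $L\wedge\Lambda^1$ is isotropic, so $\rho(L)=20-2\dim(L\wedge\Lambda^1)$. In the first, $b_2=\dim U\leq5$ and
\[
\dim(L\wedge\Lambda^1)=10-\binom{5-b_2}{2},\qquad\rho(L)=(5-b_2)(4-b_2).
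\]
In the second, $b_2=3$ and $\dim(L\wedge\Lambda^1)=10$. Then $\rho(L)=0$, which adds nothing. This gives the first row of Table \ref{tabsix}.

\medskip
(ii) \emph{Case $P_A\neq0$ and $t\geq2$.} One summand of \eqref{decomp} has dimension two. We can therefore write
\[
\Lambda^1=F\oplus G,\qquad L=\Lambda^2F\oplus L_0,\qquad 0\neq L_0\subset\Lambda^2G,
\]
with $\dim F=2$ and $\dim G=4$. Then $P_A$ is a multiple of $x\,q(y)$, where $q$ is the restriction to $L_0$ of the wedge form on $\Lambda^2G$. By section \ref{proof1}, $q$ is an admissible polynomial of degree two, and all of these are nondegenerate. The wedge form has signature $(3,3)$, so $q$ has signature $(a,b)$ with $a,b\leq3$. Changing the sign of $x$, we may assume $a\geq b$.

Conversely, every nonzero nondegenerate $L_0\subset\Lambda^2G$ gives the Poincar\'e duality algebra
\[
\R\ \oplus\ L\ \oplus\ \big((\Lambda^2F\wedge L_0)\oplus\Lambda^4G\big)\ \oplus\ \Lambda^6 .
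\]

To compute $W_L$, note that it is compatible with the decomposition
\[
\Lambda^3=(\Lambda^2F\otimes G)\oplus(F\otimes\Lambda^2G)\oplus\Lambda^3G .
\]
Multiplication by a generator of $\Lambda^2F$ is injective on the last summand. Multiplication by an element $y\in L_0$ with $q(y)\neq0$ is injective on the first. Hence $W_L=F\otimes L_0^\perp$. This space is symplectic, so $\rho(L)=2(6-a-b)=14-2b_2$. We obtain the third row.

\medskip
(iii) \emph{Case $P_A\neq0$ and $t=1$.} Here $P_A=c\,\nu^m$ with $m\deg\nu=3$. If $\nu$ is linear, then $L=\R\omega$. The Lefschetz decomposition $\Lambda^3=W_L\oplus(\omega\wedge\Lambda^1)$ gives $\rho(L)=14$.

Otherwise $m=1$, and by Proposition \ref{exponents} the space $L$ is one of
\[
\Sym_3(\R),\qquad\Mat_3(\R),\qquad\Herm_3(\C),\qquad\Alt_6(\R).
\]
All four occur, by Proposition \ref{models} and Lemma \ref{triple}. We may compute $\rho(L)$ after complexification, where the proof of Lemma \ref{modules} describes the six-dimensional module.

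For $\Sym_3(\R)$ we have $\Lambda^1=\C^3\otimes\C^2$ and $L=\Sym^2\C^3\otimes\Lambda^2\C^2$. Under $SL_3\times SL_2$,
\[
\Lambda^3=\Sym^3\C^2\oplus(\mathfrak{sl}_3\otimes\C^2).
\]
The submodule $L\wedge\Lambda^1$ is nonzero and is a sum of standard representations of $SL_2$. So it is the second summand. The summands are orthogonal, since they are self-dual and not isomorphic. Hence $W_L$ is the first summand, and $\rho(L)=4$.

For $\Mat_3(\R)$ and $\Herm_3(\C)$ we have $\Lambda^1=F\oplus G$ with $\dim F=\dim G=3$, and $L=F\wedge G$. Then $W_L=\Lambda^3F\oplus\Lambda^3G$, so $\rho(L)=2$. For $\Alt_6(\R)$ we have $L=\Lambda^2$ and $W_L=0$. Together with Lemma \ref{odd}, this proves the first assertion of the theorem.

\medskip
It remains to count. The cubic forms in Table \ref{tabsix} are distinguished by the number of variables, the factorization and the signature of $q$ up to sign, except for the two with $b_2=9$. For those, the Hessian of $\log|\det|$ at an invertible $x$ is $z\mapsto-\tr((x^{-1}z)^2)$. It is definite at the identity of $\Herm_3(\C)$, and is nowhere definite on $\Mat_3(\R)$. So these two forms differ as well. Since $b_3$ is even, the six rows contribute
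\[
26+8+33+3+4+1=75
\]
algebras.

By Wall \cite{Wa}, every integral symmetric trilinear form divisible by $6$, together with any even $b_3\geq0$, is realized by a closed simply connected smooth six-manifold. All the forms in the table are defined over $\mathbb Q$, so all $75$ algebras occur. \qed

\section{Applications}

\begin{proof}[Proof of Theorem \ref{main3}]
If $M$ is quasiregularly elliptic, then $H^*(M;\R)$ is Euclidean by \cite{HP}. Suppose that $M$ is geometrically formal. Evaluating harmonic forms at a point $p$ gives an algebra homomorphism $H^*(M;\R)\to\Lambda^*T_p^*M$. It is nonzero in top degree, so it is injective by Poincar\'e duality. In both cases, Proposition \ref{algebraic} and the classification of algebras in section 4 apply.
\end{proof}

\begin{proof}[Proof of Corollary \ref{corci}]
Since the cohomology is generated in degree two, $P_M\neq0$. Every linear automorphism of $H^2(M;\C)$ preserving $P_M$ extends to an automorphism of $H^*(M;\C)$, by section 2.1. Kraft and Procesi \cite{KP} proved that the automorphism group of a finite-dimensional graded complete intersection over $\C$, generated in a single degree, has solvable identity component.

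Suppose that $M$ is elliptic, so that $P_M$ is admissible. For an entry of Table \ref{tabnorm} with $\dim L>2$, the complexification of $\nu$ is a product of one or two determinants, Pfaffians or nondegenerate quadrics in separate sets of at least three variables. It is preserved by a nontrivial action of $SL_2(\C)$, so such an entry cannot occur. The remaining entries are $x$ on $\R$ and $|z|^2$ on $\C$. Hence, in suitable complex coordinates,
\begin{equation}\label{monomial}
P_M=c\,z_1^{m_1}\cdots z_{b_2}^{m_{b_2}},\qquad m_j\geq1 .
\end{equation}
This is the volume polynomial of $\prod_j\C P^{m_j}$, and it determines the complex cohomology algebra.

Conversely, suppose that \eqref{monomial} holds. Since $P_M$ is real, complex conjugation permutes its linear factors up to scalars and preserves their exponents. So $P_M$ is admissible. A simply connected space whose cohomology is a complete intersection on even generators is formal \cite{Su}. Therefore $M$ is elliptic by Theorem \ref{main1}.
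\end{proof}

Finally, a smooth Fano threefold of Picard number one is simply connected and has cubic form $x^3$. By Theorem \ref{main2} it is elliptic exactly when $h^{1,2}\leq7$. The Hodge numbers tabulated in \cite[\S12.2]{IP} then give the following.

\begin{cor}
The elliptic smooth Fano threefolds of Picard number one are $\mathbb P^3$, the quadric, those of index two and degree $3$, $4$ or $5$, and those of index one and genus $7$, $8$, $9$, $10$ or $12$.
\end{cor}

\end{document}
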